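# Geometric anomaly of torus-knot angular momentum in high-order harmonic generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order harmonics carry a torus-knot angular momentum proportional to their order when the bicircular driver is invariant under coordinated rotations. Here we remove that assumption. For drivers of arbitrary transverse structure on a thin isotropic target, we derive an exact law in which the linear scaling is supplemented by a geometric term: the flux of an atomic curvature through the loops traced by the two driver intensities. This term vanishes for uniformly polarized one-color light. For bicircular light we prove, within the strong-field approximation, that it can give any finite set of harmonics independently prescribed mean angular momenta, even when both drivers have flat phases. We also show that winding numbers obey the linear law up to an integer, and that a two-jet target can emit a pure harmonic vortex of any charge from vortex-free drivers.

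---

Conservation laws are a dependable guide to frequency conversion because they hold even when the microscopic dynamics is hard to follow. High-order harmonic generation (HHG) is an extreme example. It proceeds through the nonperturbative recollision of an electron with its ion [1], and yet the orbital angular momentum (OAM) $L$ [2,3] and the spin $S$ [4] of the harmonics can be predicted by counting driver photons. The recollision also gives each harmonic an intensity-dependent intrinsic phase [5], which does not enter that count.

The two angular momenta combine into the torus-knot angular momentum (TKAM) $J_\gamma=L+\gamma S$, which generates coordinated rotations of a beam's profile and polarization [6,7]. Pisanty *et al.* [8] considered counter-rotating circular drivers at frequencies $\omega$ and $2\omega$, with round profiles and OAM $\ell_1$ and $\ell_2$ (see also [9,10]). They showed that harmonic $q$ is an eigenstate of $J_\gamma$ with eigenvalue $qj$, where $\gamma=(\ell_2-2\ell_1)/3$ and $j=(\ell_1+\ell_2)/3$. This law has since been interpreted geometrically [11], observed in its monochromatic form [12,13], and included in a general classification of dynamical symmetries [14]. All of these results rest on a symmetry of the driver.

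Less is known without that symmetry. Perturbations of the driver broaden the OAM spectrum of each harmonic [8,15]. The most general scaling law we know of is due to Barriopedro, Martín-Hernández and Porras [16], who treat arbitrary scalar one-color drivers and find that the OAM per harmonic photon is $q$ times the OAM per photon removed from the driver. For HHG they derive this in a thin-slab model that neglects the intrinsic phase. There it equals $q$ times the driver's azimuthal phase gradient, averaged over the harmonic's intensity.

In this work we obtain the law for bicircular drivers with no spatial symmetry and with the full intrinsic phase. For a thin isotropic target it reads

$$
\langle L+\gamma S\rangle_q=q\,\langle j\rangle_q+\Gamma_q . \tag{1}
$$

Here $\gamma$ and $j$ are local versions of the constants above, the averages are taken in harmonic $q$, and $\Gamma_q$ is a geometric term that we call the anomaly. We then prove that in the strong-field approximation (SFA) the anomalies of different harmonics can be chosen freely and independently, so that no scaling with $q$ holds for all bicircular drivers. Finally, we show that the anomaly has a quantized counterpart, which can shift the TKAM of a harmonic by any integer without broadening it.

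To derive Eq. (1), we write the paraxial driver at the target as

$$
\mathbf F=\mathrm{Re}\left[a_1\hat{\mathbf e}_+e^{-i\omega t}+a_2\hat{\mathbf e}_-e^{-2i\omega t}\right],\qquad a_k=\sqrt{I_k(r,\theta)}\,e^{i\phi_k(r,\theta)},
$$

with $\hat{\mathbf e}_\pm=(\hat{\mathbf e}_x\pm i\hat{\mathbf e}_y)/\sqrt2$. The amplitudes $a_k$ are smooth and localized, with at most isolated nodes, and are otherwise arbitrary. We assume that the emission at each point depends only on the local driver, and that it follows the driver under time delays and polarization rotations.

A delay by $\psi/\omega$ and a rotation by $\chi$ multiply $a_1$ by $e^{i(\psi-\chi)}$ and $a_2$ by $e^{i(2\psi+\chi)}$. The field at any point is therefore a delayed and rotated copy of one with real amplitudes, with

$$
\psi=\tfrac13(\phi_1+\phi_2),\qquad \chi=\tfrac13(\phi_2-2\phi_1). \tag{2}
$$

The amplitude of the harmonic of order $q$ and helicity $s=\pm1$ must then have the form

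$$
F_q=e^{i(q\psi-s\chi)}f_q(I_1,I_2)=e^{i(n_1\phi_1+n_2\phi_2)}f_q(I_1,I_2), \tag{3}
$$

where $n_1=(q+2s)/3$ and $n_2=(q-s)/3$. Single-valuedness makes $n_1$ and $n_2$ integers, which is the usual selection rule [4]. The complex function $f_q$ contains all the atomic physics. We take it to be twice continuously differentiable on and inside the intensity loops introduced below.

We now define the local charge $j=\partial_\theta\psi$ and the local coordination parameter $\gamma=\partial_\theta\chi$. When $\phi_k=\ell_k\theta$, these are the constants of Ref. [8]. Applying $L=-i\partial_\theta$ to Eq. (3) gives

$$
(L+\gamma S-qj)F_q=-i\,e^{i(q\psi-s\chi)}\,\partial_\theta f_q . \tag{4}
$$

Multiplying by $F_q^*$, integrating over the target and taking the real part yields Eq. (1), with

$$
\Gamma_q=\frac1{N_q}\int_0^\infty r\,dr\oint \mathrm{Im}\,(f_q^*\,df_q),\qquad N_q=\int|f_q|^2\,d^2r .
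$$

The inner integral runs along the closed loop that $(I_1,I_2)$ traces as $\theta$ goes around the circle of radius $r$. If $w_r(I_1,I_2)$ is the winding number of that loop about the point $(I_1,I_2)$, Green's theorem gives

$$
\Gamma_q=\frac1{N_q}\int_0^\infty r\,dr\iint w_r\,\Omega_q\,dI_1\,dI_2,\qquad
\Omega_q=2\,\mathrm{Im}\left(\frac{\partial f_q^*}{\partial I_1}\frac{\partial f_q}{\partial I_2}\right). \tag{5}
$$

The weight $w_r$ depends only on the beam, and the curvature $\Omega_q$ only on the target. The same mathematical structure underlies Berry's phase [17] and Brouwer's formula for two-parameter pumping [18]. Here the azimuth plays the role of time.

Equations (1) and (5) contain the earlier thin-target results. For the round vortex drivers of Ref. [8], the right-hand side of Eq. (4) vanishes and the eigenvalue $qj$ follows. The derivation also applies to counter-rotating frequencies $K_1\omega$ and $K_2\omega$, with $\psi=(\phi_1+\phi_2)/(K_1+K_2)$ and $\chi=(K_1\phi_2-K_2\phi_1)/(K_1+K_2)$. The case $K_1=K_2=1$ covers monochromatic vector beams. For linear polarization along a fixed direction we have $I_1=I_2$, so the loops enclose no area and $\langle L\rangle_q=q\langle\partial_\theta\phi_1\rangle_q$. This is the thin-slab formula of Ref. [16] for longitudinal OAM, now valid with any intrinsic phase.

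Equation (5) also shows why the anomaly is easy to miss. An instantaneous response $\mathbf P=g(|\mathbf F|^2)\mathbf F$ has $f_q$ of constant phase, and hence no curvature. Intensity profiles that share a mirror axis retrace their loops, so that $w_r=0$. The perturbed drivers of Ref. [8] have the form $a_k=\rho_k(r)e^{i\theta}+\sigma_k(r)e^{i\delta_k}$ with real profiles. They trace ellipses of signed area $4\pi\rho_1\sigma_1\rho_2\sigma_2\sin(\delta_2-\delta_1)$, and the two cases studied there, $\delta_2-\delta_1=0$ and $\pi$, are those where this area vanishes.

The effect need not be small. As an illustration, take the phenomenological response $f_q\propto I_1I_2\,e^{i(\alpha_1I_1+\alpha_2I_2)}$ and two flat-phase elliptical Gaussians at $45^\circ$ to each other,

$$
I_1=I_1^0e^{-r^2(1+\epsilon\cos2\theta)},\qquad I_2=I_2^0e^{-r^2(1+\epsilon\sin2\theta)} .
$$

Then $j=\gamma=0$ and $\Gamma_q=\sum_k\alpha_k\langle\partial_\theta I_k\rangle_q$. The radial integrals are elementary. For the angular ones we use that, with $X=c+x\cos2\theta+y\sin2\theta$ and $Z=c^2-x^2-y^2$, the averages of $X^{-1}$ and $X^{-2}e^{2i\theta}$ are $Z^{-1/2}$ and $-(x+iy)Z^{-3/2}$. This gives

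$$
\langle L\rangle_q=\frac{4\epsilon^2\sqrt{16-8\epsilon^2}}{(25-13\epsilon^2)^{3/2}}\left(\alpha_2I_2^0-\alpha_1I_1^0\right). \tag{6}
$$

For a 3:1 axis ratio ($\epsilon=0.8$), a difference of about 8 rad between the two intrinsic phases produces one unit of OAM. Each color acts as a cylindrical lens on the elliptical profile set by the other, much as a glass lens gives OAM to an elliptical beam [19].

We now show that the recollision itself produces curvature. We use the SFA with the Gaussian dipole matrix element $\mathbf d(\mathbf k)\propto\mathbf k\,e^{-\beta k^2/2}$ of Ref. [1], with no saddle-point approximation and no restriction on the excursion time. In units with $\hbar=m_e=e=\omega=1$, and up to a real constant, the dipole is

$$
\mathbf D(t)=i\int_{-\infty}^t\!dt'\!\int\! d^3p\;\mathbf d(\mathbf p+\mathbf A(t))\,\big[\mathbf F(t')\cdot\mathbf d(\mathbf p+\mathbf A(t'))\big]\,e^{-i\int_{t'}^t[\frac12(\mathbf p+\mathbf A)^2+I_p]}+\text{c.c.}, \tag{7}
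$$

where $I_p>0$ is the ionization potential and $\beta>0$. By Eq. (3) we may fix the driver phases, and we choose $\mathbf A=b_1\hat{\mathbf e}_+\zeta+b_2\hat{\mathbf e}_-\zeta^2+\text{c.c.}$, with $\zeta=e^{-it}$ and real $b_k$. Then $I_k\propto b_k^2$, and the ponderomotive energy is $U_p=b_1^2+b_2^2$.

The $m$-photon ionization channel closes when $E_m=m-I_p-U_p$ reaches zero. Consecutive closings divide the intensity plane into the strips

$$
m-I_p<U_p<m+1-I_p,\qquad m\in\mathbb Z,\quad m>I_p,
$$

which cover all of $U_p>1$ apart from the closings themselves. Our claim is the following.

*For all $(I_p,\beta)$ outside a countable union of algebraic curves, the curvatures $\Omega_q$ of the allowed harmonics $q=4,5,7,8,\dots$ are real-analytic and linearly independent in every strip.*

In particular, each of them is nonzero at almost every pair of intensities, however strong the field. The proof uses the threshold cusps of Wigner [20], whose role in HHG is well known [21,22].

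We first resolve Eq. (7) into channels. With $p_\pm=\mathbf p\cdot\hat{\mathbf e}_\pm$, we have

$$
\tfrac12(\mathbf p+\mathbf A)^2=\tfrac12p^2+U_p+\sum_{0<|l|\le3}h_l\zeta^l,
$$

where $h_1=b_1p_+$, $h_2=b_2p_-$, $h_3=b_1b_2$ and $h_{-l}=h_l^*$. The Gaussian and the periodic part of the action combine into

$$
G=\exp\Big[-\beta\big(\tfrac12p^2+U_p\big)-\sum_l\big(\beta+\tfrac1l\big)h_l\zeta^l\Big].
$$

We define Fourier coefficients by $(\mathbf p+\mathbf A)G=\sum_m\mathbf R_m\zeta^m$ and $G\sum_l l\,h_l\zeta^l=\sum_mM_m\zeta^m$. Since $\mathbf F\cdot(\mathbf p+\mathbf A)=i\sum_l l\,h_l\zeta^l$, the $t'$ integral shows that $f_q$ equals, up to a constant factor,

$$
D=\sum_m\int_0^\infty p^2dp\left[\frac{u_m}{\frac12p^2-E_m-i0}-\frac{v_m}{\frac12p^2-E_m+i0}\right], \tag{8}
$$

where

$$
u_m=\oint d\hat{\mathbf p}\,(\hat{\mathbf e}_s\cdot\mathbf R_{m-q})^*M_m,\qquad
v_m=\oint d\hat{\mathbf p}\,(\hat{\mathbf e}_s^*\cdot\mathbf R_{m+q})\,M_m^* .
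$$

Both $M_m$ and $\hat{\mathbf e}_\pm\cdot\mathbf R_m$ are power series in $p_\pm$, $p_z^2$ and $b_k$ with real coefficients, so complex conjugation acts on them as the reflection $p_y\to-p_y$. Thus $u_m$ and $v_m$ are real, and they extend to entire functions of $p^2$, $b_1$ and $b_2$. Cauchy's estimate on the circles $|\zeta|=2^{\pm1}$ bounds them by $C\,4^{-|m|}e^{-\beta(\mathrm{Re}\,p)^2/2}$ for $|\mathrm{Im}\,p|\le1$, locally uniformly in complex $b_k$.

For each channel with $E_m>-\frac14$, we extend the even integrand in Eq. (8) to the real line and shift the contour to $\mathrm{Im}\,p=1$. For the $u_m$ term this leaves an analytic integral plus the residue $i\pi\kappa\,u_m(\kappa)$, with $\kappa=\sqrt{2E_m+i0}$. The $v_m$ term is treated by complex conjugation, and the remaining channels have nonvanishing denominators. The bound above makes all sums converge locally uniformly. Hence $D$ is real-analytic in $(b_1,b_2)$ away from the closings, and near the $m$th closing

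$$
D=D_{\rm an}+\pi\begin{cases}i\sqrt{2E_m}\,(u_m+v_m), & E_m>0,\\[2pt] -\sqrt{-2E_m}\,(u_m-v_m), & E_m<0.\end{cases} \tag{9}
$$

Here $D_{\rm an}$ is analytic across the closing, and $u_m$ and $v_m$ are evaluated on shell, at $p^2=2E_m$. The singular part is imaginary on the open side and real on the closed side.

We must next show that these singular parts do not vanish. Count each factor $b_1\zeta^{\pm1}$ or $b_2\zeta^{\pm2}$ as the absorption or emission of a photon. A term of $M_m$ with net photon numbers $\mu=(\mu_1,\mu_2)$ has $\mu_1+2\mu_2=m$, and it varies with the momentum azimuth $\varphi$ as $e^{i(\mu_1-\mu_2)\varphi}$. Its order in $b_k$ is $|\mu_k|$ plus a nonnegative even number. The same holds for $\hat{\mathbf e}_\pm\cdot\mathbf R_m$, with an extra factor $e^{\pm i\varphi}$.

The $\varphi$ integral therefore pairs $\mu$ with $\mu-n$ in $u_m$, and with $\mu+n$ in $v_m$, where $n=(n_1,n_2)$. For our harmonics $n_1,n_2\ge1$, and near the two axes

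$$
D=b_2^{n_2}\left[B(b_1)+O(b_2^2)\right],\qquad D=b_1^{n_1}\left[\tilde B(b_2)+O(b_1^2)\right]. \tag{10}
$$

The functions $B$ and $\tilde B$ obey Eq. (9), with $u_m$ and $v_m$ replaced by their coefficients of $b_2^{n_2}$ or $b_1^{n_1}$.

Consider $B$ and a channel $m\ge1$. Order $n_2$ in $b_2$ requires $0\le\mu_2\le n_2$ in $u_m$, and $-n_2\le\mu_2\le0$ in $v_m$. The lowest possible order in $b_1$ is then $n_1+2\max(0,m-q)$ for $u_m$, and at least $n_1+2m$ for $v_m$. For $\tilde B$, the corresponding orders in $b_2$ are $n_2+2\max(0,\lceil(m-q)/2\rceil)$ and at least $n_2+2\lceil m/2\rceil$. On both axes, only $u_m$ contributes at the lowest order.

The coefficient of this lowest monomial, of total degree $N$ in the $b_k$, is $e^{-\beta p^2}P(p^2,\beta)$, with $P$ a polynomial. To find its top term, $p^{N+1}\beta^{N-1}$, we may drop $U_p$, $h_{\pm3}$ and the prefactor $\mathbf A$, and replace $\beta+1/l$ by $\beta$. Then $M_m$ becomes $-m/\beta$ times the $m$th Fourier coefficient of $G$, and each admissible $\mu$ contributes

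$$
m\,(-\beta)^{N-1}\,\frac{\oint d\hat{\mathbf p}\,(p_+p_-)^{(N+1)/2}}{\prod_k|\mu_k|!\,|\mu_k-n_k|!}.
$$

These contributions all have the same sign, so $P$ is not the zero polynomial. We exclude the curves $P(2m-2I_p,\beta)=0$, for all $q$, all $m$ and both axes. For every other atom, the on-shell coefficients $u_m\pm v_m$ are entire functions along each axis and are not identically zero. Thus $B$ and $\tilde B$ contain a half-integer power of $|E_m|$ on both sides of every closing.

It follows that the phase of $B$ cannot be constant in any strip. If it were, analyticity would give $c_1\mathrm{Re}\,B+c_2\mathrm{Im}\,B=0$ across the strip, with real $(c_1,c_2)\ne(0,0)$. At the upper edge only $\mathrm{Im}\,B$ contains half-integer powers, so $c_2=0$. At the lower edge only $\mathrm{Re}\,B$ does, so $c_1=0$, a contradiction. The same argument applies to $\tilde B$.

Up to a positive constant, $b_1b_2\Omega_q$ equals $\mathrm{Im}(\partial_{b_1}D^*\,\partial_{b_2}D)$. By Eq. (10), its leading terms near the two axes are

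$$
n_2\,b_2^{2n_2-1}\,\mathrm{Im}(B'^*B)\qquad\text{and}\qquad n_1\,b_1^{2n_1-1}\,\mathrm{Im}(\tilde B^*\tilde B'), \tag{11}
$$

and we have just shown that neither vanishes identically. Suppose that a nontrivial finite combination of the $\Omega_q$ vanishes in a strip, and let $q$ be the lowest order present. If $q\equiv1\pmod3$, all higher orders have larger $n_2$, and the first term in Eq. (11) cannot be cancelled. If $q\equiv2\pmod3$, all higher orders have larger $n_1$, and the second cannot be cancelled. This proves the claim.

Linear independence allows us to prescribe the TKAM harmonic by harmonic. Fix a finite set $Q$ of these harmonics and any driver phases $\phi_k=\ell_k\theta$. Choose points in one strip at which the values of the $\Omega_q$, $q\in Q$, form an invertible matrix. Take round profiles $\mathbf I^0(r)$ that pass through these points and remain inside the strip over an annulus. On that annulus we add a ripple,

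$$
(I_1,I_2)=\mathbf I^0(r)+\frac{\eta(r)}{\sqrt K}\Big(\cos K\theta,\ \sum_{q'\in Q}x_{q'}\,\Omega_{q'}(\mathbf I^0(r))\sin K\theta\Big), \tag{12}
$$

where $K$ is an integer and $\eta$ is a smooth bump that is nonzero at the chosen points. Each loop is a small ellipse traversed $K$ times. As $K\to\infty$, $N_q$ tends to its unrippled value, and Eq. (5) gives

$$
N_q\Gamma_q\to\pi\sum_{q'\in Q}x_{q'}\int\eta^2\,\Omega_q\,\Omega_{q'}\,r\,dr ,
$$

uniformly for bounded $x$. The Gram matrix on the right is positive definite, so the limit of $\Gamma(x)$ is an invertible linear map $Tx$. For any desired values $y$ and large enough $K$, the continuous map $x\mapsto x-T^{-1}(\Gamma(x)-y)$ sends the unit ball around $T^{-1}y$ into itself. It therefore has a fixed point, at which $\Gamma(x)=y$ exactly. The construction is unchanged by enlarging the beam, so it can be kept paraxial.

*The means $\langle J_\gamma\rangle_q$, $q\in Q$, can thus take any real values, while the phase fronts of the drivers stay fixed.* This includes flat phase fronts, for which the drivers have zero OAM density everywhere. A depletion that leaves the driver phase unchanged, as used for HHG in Ref. [16], would then remove no OAM, so that form of the law does not extend to two colors. Total angular momentum is still conserved. The recoil must be taken up by the phases of the transmitted drivers or by the medium.

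In Eq. (12) the anomaly is carried by weak sidebands, but it can also be carried by the whole harmonic. Consider any circle on which neither the drivers nor the harmonic vanish. Let $\ell_1$, $\ell_2$ and $\ell_q$ now denote their phase winding numbers, and again set $\gamma=(\ell_2-2\ell_1)/3$ and $j=(\ell_1+\ell_2)/3$. Equation (3) gives

$$
\ell_q+\gamma s=qj+\nu_q,\qquad \nu_q=\sum_{f_q(\mathbf I)=0}w_r(\mathbf I)\,\mathrm{sgn}\,\Omega_q(\mathbf I). \tag{13}
$$

The integer $\nu_q$ is the winding number of $f_q$ along the intensity loop, and the sum evaluates it when the enclosed zeros are nondegenerate, meaning that $\Omega_q\neq0$ there. As a statement about winding numbers, the law of Ref. [8] therefore survives any distortion whose loop encloses no zero of $f_q$.

Near a nondegenerate zero, on the other hand, $f_q$ is invertible. For any integer $\nu$ we can then choose the intensities $f_q^{-1}(\varepsilon r^{|\nu|}e^{i\nu\theta})$ across an aperture, with $\varepsilon$ small, and the phases $\ell_k\theta$. The aperture can be a disc if $\ell_1=\ell_2=0$, and an annulus otherwise. By Eq. (3), the emitted harmonic is an exact eigenstate of $J_\gamma$ with eigenvalue $qj+\nu$. In particular, nearly uniform flat-phase drivers give a pure vortex of charge $\nu$.

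Such zeros can be realized in the SFA for each of the harmonics above. Take two thin jets of the same gas, separated by a thin linear isotropic filter that attenuates the drivers by factors $\tau_k\in(0,1)$. The response is proportional to $D(\mathbf b)-c\,D(\mathbf b')$, where $b_k'=\tau_kb_k$. The density ratio and the phases added by the filter allow $c$ to be any nonzero complex number. Choosing $c=D(\mathbf b)/D(\mathbf b')$ places a zero at $\mathbf b$, and it is nondegenerate when

$$
\Delta=\mathrm{Im}\Big\{[\Lambda_1(\mathbf b)-\Lambda_1(\mathbf b')]^*\,[\Lambda_2(\mathbf b)-\Lambda_2(\mathbf b')]\Big\}\neq0,\qquad \Lambda_k=b_k\,\partial_{b_k}\ln D .
$$

The function $|D(\mathbf b)D(\mathbf b')|^2\Delta$ is symmetric in its two arguments and analytic on each product of two strips. If it vanished whenever $b_k'<b_k$, it would vanish on all such products. Sending $\mathbf b$ to one axis and $\mathbf b'$ to the other would then give

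$$
\mathrm{Im}\big[(\lambda-n_1)^*(n_2-\tilde\lambda)\big]=0,\qquad \lambda=b_1B'/B,\quad\tilde\lambda=b_2\tilde B'/\tilde B,
$$

with $\lambda$ and $\tilde\lambda$ evaluated at independent points. Since the phase of $\tilde B$ is not constant, $\tilde\lambda$ is nonreal somewhere. Hence $\lambda-n_1$ would lie on one fixed nonreal line through the origin, in all strips.

This is impossible at a closing between two strips. If $B$ vanishes there, Eq. (9) makes $\mathrm{Re}\,\lambda$ diverge as $|E_m|^{-1}$, while $\mathrm{Im}\,\lambda=O(|E_m|^{-1/2})$. If instead $B$ takes a value $B_0\ne0$, the leading half-integer power in $\lambda$ has a nonzero coefficient in $i\mathbb R/B_0$ on the open side, and in $\mathbb R/B_0$ on the closed side. These two directions are perpendicular and cannot both lie on the line. A nondegenerate zero therefore exists for some choice of filter and densities.

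Finally, we note the limits of these results. Equations (1), (5) and (13) assume periodic paraxial driving and a local isotropic response, but no particular atomic model. The existence results are proved for the SFA of Eq. (7), outside an exceptional set of atomic parameters of measure zero. We have not proved that a single jet has nondegenerate zeros. We expect them where two quantum orbits have equal weights and opposite phases [23,24], since these are two real conditions on two intensities.

The geometric term makes intensity shaping a means of controlling the angular momentum of extreme-ultraviolet light, separately for each harmonic. It also makes that angular momentum a probe of the recollision: a small intensity loop measures $\Omega_q$, and a jump in the winding number locates a zero of the harmonic dipole. The simplest test would repeat the perturbed configuration of Ref. [8] with the two perturbations in quadrature, where the loops have the largest area.
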